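\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title[The number of designs with large blocks]{Containers for near-perfect matchings and the number of designs with large blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a container lemma for near-perfect matchings in linear hypergraphs and use it to count designs of unbounded block size. We show that for every $k$ there are at most $\exp(O(n^2\log^2 n))$ sequences of $k$ mutually orthogonal Latin squares of order $n$. This improves a bound of Boyadzhiyska, Das and Szab\'o whenever $k/\log n\to\infty$. We also show that there are at most $\exp(O(b\log^2 v))$ Steiner systems $S(t,k,v)$, where $b$ is the number of blocks. Both implied constants are absolute. Two further applications are the bound $\exp((3/2+o(1))n^2\log^2 n)$ for projective planes of order $n$, where work of Boros, Sz\H{o}nyi and Tichler gives $22$ in place of $3/2$, and the bound $\exp(k^{2+o(1)})$ for symmetric designs with block size $k$.
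\end{abstract}

\maketitle

\section{Introduction}

A \emph{Latin square} of order $n$ is an $n\times n$ array over $[n]$ in which no row or column repeats a symbol. Two Latin squares are \emph{orthogonal} if superimposing them produces every ordered pair of symbols. Let $M_k(n)$ be the number of sequences of $k$ mutually orthogonal Latin squares of order $n\ge2$. Then $M_k(n)=0$ for $k\ge n$, and $M_{n-1}(n)>0$ exactly when there is a projective plane of order $n$.

For fixed $k$, an upper bound of Luria \cite{Luria} and a lower bound of Keevash \cite{Keevash2} together give
\begin{equation}\label{fixedk}
M_k(n)=\left((1+o(1))\,n^k e^{1-\binom{k+2}{2}}\right)^{n^2}.
\end{equation}
Much less is known when $k$ grows with $n$. After work of Donovan and Grannell \cite{DG}, Boyadzhiyska, Das and Szab\'o \cite{BDS} used entropy to bound the number of ways of adding one square to a given sequence. Multiplying these bounds, they obtained
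\begin{equation}\label{bds}
\log M_k(n)\le\left(\tfrac12+o(1)\right)(\log k-\log\log n)\,n^2\log^2n
\qquad\text{if }k/\log n\to\infty.
\end{equation}
When $k$ is a positive power of $n$, the right-hand side has order $n^2\log^3n$. At the endpoint $k=n-1$, the better bound $O(n^2\log^2n)$ follows from a theorem of Boros, Sz\H{o}nyi and Tichler \cite{BST} on projective planes. This does not cover general $k$, because a sequence of orthogonal squares need not extend to a plane.

Our first result removes the dependence on $k$ from \eqref{bds}.

\begin{thm}\label{mols}
There is an absolute constant $C$ such that $M_k(n)\le\exp(Cn^2\log^2n)$ for all $k\ge1$ and $n\ge2$.
\end{thm}

A \emph{Steiner system} $S(t,k,v)$ is a family of $k$-subsets of $[v]$, called blocks, such that every $t$-subset lies in exactly one block. It has $b=\binom vt/\binom kt$ blocks. For fixed $t<k$ and large admissible $v$, the number of such systems is $\exp((k-t+o(1))b\log v)$; see \cite{Keevash1,LL,Luria} for sharper statements. Thus each block carries about $(k-t)\log v$ nats of information. We show that this quantity is never more than $O(\log^2v)$, however large the blocks are.

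\begin{thm}\label{steiner}
There is an absolute constant $C$ such that, for all $2\le t<k<v$, the number of Steiner systems $S(t,k,v)$ is at most $\exp(Cb\log^2v)$, where $b=\binom vt/\binom kt$.
\end{thm}

\begin{remark}
We prove no matching lower bounds, so the order of $\log M_k(n)$ for growing $k$ is not determined here. If \eqref{fixedk} remains valid at $k=c\log n$ for some $0<c<1$, then the order $n^2\log^2n$ is best possible for a bound that is uniform in $k$. If $n$ is a prime power and $cn\le k<n$, permuting symbols gives $\log M_k(n)=\Omega(n^2\log n)$, and Theorem~\ref{mols} is within a factor $O(\log n)$ of the truth.
\end{remark}

\subsection{A container lemma for near-perfect matchings}

The container method, which goes back to Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}, counts a family of sets by giving each member a small fingerprint that nearly determines it. We apply it to sets of edges in a hypergraph that cover almost every vertex exactly once.

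A hypergraph is \emph{linear} if any two of its edges share at most one vertex. Let $\cH$ be a linear $k$-uniform hypergraph with $v$ vertices and $b\ge1$ edges. For $S\subseteq E(\cH)$, write $d_S(p)$ for the number of edges of $S$ containing the vertex $p$. Define
\[
\cM(\eps)=\Big\{S\subseteq E(\cH):\ \sum_p|d_S(p)-1|\le\eps v\Big\}.
\]
Note that the edges of a member of $\cM(\eps)$ may overlap. Set
\begin{equation}\label{sL}
s=v/k,\qquad L=\log(3b),\qquad
\varphi(x)=\begin{cases}x\log(e/x)&0\le x\le1,\\ 1&x>1,\end{cases}
\end{equation}
with $\varphi(0)=0$.

\begin{lem}\label{container}
For every such $\cH$ and every $\eps\in[0,1]$,
\[
|\cM(\eps)|\le\exp\big(sL\,(300\varphi(\eps)+64L/k)\big).
\]
\end{lem}

For $\eps=0$ this counts perfect matchings, and the exponent has the same order as in the estimates of \cite{BDS}. What matters for us is the dependence on $\eps$. A single round of our approximation would give $\sqrt\eps$ in place of $\varphi(\eps)$, which is not enough to improve \eqref{bds}. We therefore repeat the approximation with a geometrically changing parameter, paying in each round only for the error left by the previous one. This technique was used for Sapozhenko's graph containers by Jenssen, Malekshahian and Park \cite{JMP}.

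\subsection{Further applications}

\subsubsection*{Projective planes}
Building on Kahn's theorem on random lines \cite{Kahn}, Boros, Sz\H{o}nyi and Tichler \cite{BST} showed that a projective plane of large order $n$ is determined by at most $22n\log n$ suitably chosen lines. It follows that there are at most $\exp((22+o(1))n^2\log^2n)$ planes of order $n$. We lower the constant.

\begin{thm}\label{planes}
The number of projective planes of order $n$ on a given set of $n^2+n+1$ points is at most $\exp\big((3/2+o(1))\,n^2\log^2n\big)$.
\end{thm}

\subsubsection*{Symmetric designs}
A \emph{symmetric $(v,k,\lambda)$-design} is a family of $v$ subsets of $[v]$, each of size $k$, such that any two points lie in exactly $\lambda$ of them. Any two blocks then share exactly $\lambda$ points, and $\lambda(v-1)=k(k-1)$. Listing the blocks bounds the number of such designs by $\exp(vk\log v)$, where $vk$ has order $k^3/\lambda$. The following saves a power of $k$ in the exponent whenever $\lambda\le k^{1-c}$.

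\begin{thm}\label{symmetric}
For $1\le\lambda<k\le v/2$, the number of symmetric $(v,k,\lambda)$-designs is at most
\[
\exp\big(O(k^2\log^3v+v\log^5v)\big)\le\exp\big(O(k^2\log^5k)\big).
\]
\end{thm}

The case $k>v/2$ is handled by complementing the blocks.

\subsection{Organization}
Section~\ref{prelims} explains the argument and supplies two tools. Lemma~\ref{container} is proved in Section~\ref{seccontainer}, and Theorems~\ref{mols} and~\ref{steiner} in Section~\ref{secmain}. Sections~\ref{secplanes} and~\ref{secsym} treat planes and symmetric designs. Section~\ref{conclusion} lists some open questions.

\subsection{Notation and usage}
Logarithms are natural, $H$ is Shannon entropy and $I$ is mutual information. All implied constants are absolute. For a set $F$ of edges, $V(F)$ is their union. We often use the fact that, for real $x\ge0$, a set of size $b$ has at most $(b+1)^{x}\le e^{xL}$ subsets of size at most $x$. The function $\varphi$ is nondecreasing and concave, hence subadditive, and $\varphi(x)\le2x^{3/4}$ for all $x\ge0$.

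\section{Preliminaries}\label{prelims}

\subsection{Proof outline}
Take a uniformly random Steiner system $S(2,k,v)$ and label its blocks at random. Each point then corresponds to the set of labels of the blocks through it, and any two of these sets share exactly one label. We reveal the sets at random points, one at a time, and let $h_m$ be the entropy of the next set after $m$ steps. The proof has three parts.
\begin{enumerate}
\item If $h_m-h_{m+1}$ is small, then the next two sets are almost independent given the past. Consequently the next set is a near-perfect matching in a \emph{conditionally independent copy} of the whole system (Lemma~\ref{entropy}).
\item By Lemma~\ref{container} there are few such matchings, so $h_m$ is itself small.
\item The resulting inequality between $h_m$ and $h_m-h_{m+1}$ forces $h_m$ to decay quickly, and we sum over $m$.
\end{enumerate}
The gain over \eqref{bds} comes from testing a set against an entire system, and not only against the part revealed so far.

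\subsection{Preliminary results}
Let $\cH$ be as in Lemma~\ref{container}. Our fingerprints are of the following kind.

\begin{mydef}
A \emph{$\rho$-sample} of $F\subseteq E(\cH)$ is a set $T\subseteq F$ with $|T|\le2\rho|F|$ such that every edge $e\notin F$ with $|e\cap V(F)|\ge k/2$ satisfies $|e\cap V(T)|\ge\rho k/4$.
\end{mydef}

\begin{lem}\label{sample}
If $16L/k\le\rho\le1$, then every $F\subseteq E(\cH)$ has a $\rho$-sample.
\end{lem}

\begin{proof}
Put each edge of $F$ in $T$ independently with probability $\rho$. Let $e\notin F$ satisfy $|e\cap V(F)|\ge k/2$, and choose an edge of $F$ through each vertex of $e\cap V(F)$. By linearity these edges are distinct. So $|e\cap V(T)|$ dominates a binomial variable with mean at least $\rho k/2$. By Chernoff's bound it is less than $\rho k/4$ with probability at most $e^{-\rho k/16}\le1/(3b)$. By Markov's inequality, $|T|>2\rho|F|$ with probability at most $1/2$. A union bound finishes the proof.
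\end{proof}

We next set up the entropy argument. Let $P$ be a set of size $v$, and let $X=(X_p)_{p\in P}$ be a random family of subsets of a finite set. Let $p_1,p_2,\dots$ be uniform elements of $P$, independent of each other and of $X$. Put
\[
R_i=(p_i,X_{p_i}),\quad \bR_m=(R_1,\dots,R_m),\quad
h_m=H(X_{p_{m+1}}\mid p_{m+1},\bR_m),\quad \Delta_m=h_m-h_{m+1}.
\]
The next lemma rests on the principle that conditioning on random coordinates removes correlations, as in Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}.

\begin{lem}\label{entropy}
Suppose that, for every outcome of $X$, we have $|X_p\cap X_q|=\lambda$ for all but at most $\delta v^2$ pairs $(p,q)\in P^2$.
\begin{enumerate}
\item[(i)] The sequence $(h_m)$ is nonincreasing, and $H(X)\le2\sum_{m=0}^{v-1}h_m$.
\item[(ii)] Fix $m$. Let $X'$ be a conditionally independent copy of $X$ given $\bR_m$, and let $p\in P$ be uniform and independent of everything else. Let $\xi$ be the proportion of $q\in P$ with $|X_p\cap X'_q|\ne\lambda$. Then
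\[
h_m\le H(X_p\mid X')\qquad\text{and}\qquad\E\xi\le2(\Delta_m+\delta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $h_m=H(R_{m+1}\mid\bR_m)-\log v$. Since the $R_i$ are exchangeable,
\begin{equation}\label{mi}
\Delta_m=I(R_{m+1};R_{m+2}\mid\bR_m)\ge0.
\end{equation}
By the chain rule, $\sum_{m<v}h_m=H(X_{p_1},\dots,X_{p_v}\mid p_1,\dots,p_v)$. Each element of $P$ occurs among $p_1,\dots,p_v$ with probability at least $1/2$. By Shearer's inequality \cite{CGFS} the sum is therefore at least $H(X)/2$, which proves (i).

For (ii), conditional independence gives $h_m=H(X_p\mid p,\bR_m,X')\le H(X_p\mid X')$. Let $q$ be a further independent uniform element of $P$. Let $\mu$ be the law of $(\bR_m,R_{m+1},R_{m+2})$, and let $\nu$ be the law of $(\bR_m,(p,X_p),(q,X'_q))$. By \eqref{mi}, $\Delta_m$ is the relative entropy $D(\mu\|\nu)$. Let $f$ be the indicator of the event that the last two sets do not meet in exactly $\lambda$ elements. Then $\E_\mu f\le\delta$ and $\E_\nu f=\E\xi$. The variational inequality for relative entropy gives
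\[
\Delta_m\ge-\E_\mu f-\log\E_\nu e^{-f}\ge-\delta-\log\big(1-(1-e^{-1})\E\xi\big)\ge-\delta+\tfrac12\E\xi.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{container}}\label{seccontainer}

The case $\eps=0$ follows by letting $\eps\to0$, so fix $0<\eps\le1$ and write $\cM=\cM(\eps)$. Every $S\in\cM$ satisfies
\begin{equation}\label{basic}
|S|\le2s,\qquad|\{p:d_S(p)\ne1\}|\le\eps v,\qquad\sum_{e\in S}|e\cap Z|\le|Z|+\eps v
\end{equation}
for every set $Z$ of vertices. We first show that two members of $\cM$ with a common fingerprint are close. It is enough to take the fingerprint from the edges outside a known member $S_0$, and this is what makes repetition cheap.

\begin{lem}\label{refine}
Let $S,S'\in\cM$, let $S_0\in\cM\cup\{\emptyset\}$ and let $0<\rho\le1$. If some set $T$ is a $\rho$-sample of both $S\setminus S_0$ and $S'\setminus S_0$, then $|S'\setminus S|\le48\eps s/\rho$.
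\end{lem}

\begin{proof}
Let $U=V(S\setminus S_0)$. Suppose that $e\in S'\setminus S$ and $|e\cap U|\ge k/2$. Then $e$ has at least $\rho k/4$ vertices in $V(T)$. Each of them has $d_{S'}\ge2$, because $T\subseteq S'$ and $e\notin T$. By \eqref{basic}, there are at most $2\eps v$ incidences between $S'$ and vertices with $d_{S'}\ge2$. So there are at most $8\eps s/\rho$ such edges $e$. All other edges of $S'\setminus S$ have more than $k/2$ vertices outside $U$. Hence
\begin{equation}\label{key}
|F|\le\frac{8\eps s}{\rho}+\frac2k\sum_{e\in F}|e\setminus U|\qquad\text{for every }F\subseteq S'\setminus S.
\end{equation}
Let $Z$ be the set of vertices at which one of $d_S,d_{S'},d_{S_0}$ differs from $1$, where $d_{S_0}$ is ignored if $S_0=\emptyset$. By \eqref{basic}, $|Z|\le3\eps v$ and $\sum_{e\in S'}|e\cap Z|\le4\eps v$.

Consider first an edge $e\in(S'\setminus S)\cap S_0$ and a vertex $p\in e\setminus Z$. The unique edge of $S$ through $p$ is not $e$. It is therefore not in $S_0$, since $d_{S_0}(p)=1$. Thus $p\in U$, and we have shown that $e\setminus U\subseteq Z$. Now \eqref{key} gives
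\[
|(S'\setminus S)\cap S_0|\le8\eps s/\rho+8\eps s\le16\eps s/\rho.
\]
The hypotheses are symmetric in $S$ and $S'$, so $F_0=(S\setminus S')\cap S_0$ also has size at most $16\eps s/\rho$.

Now consider any $e\in S'\setminus S$ and $p\in e\setminus(U\cup Z)$. The unique edge of $S$ through $p$ lies in $S_0$, since $p\notin U$. It does not lie in $S'$, since $e$ is the only edge of $S'$ through $p$. So $p\in V(F_0)$, and $p$ arises from only one $e$. It follows that $\sum_{e\in S'\setminus S}|e\setminus U|\le4\eps v+k|F_0|$. By \eqref{key},
\[
|S'\setminus S|\le8\eps s/\rho+8\eps s+32\eps s/\rho\le48\eps s/\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{container}]
Let $\rho_0=\max\{\eps,16L/k\}$. If $\rho_0>1$, then $16L/k>1$ and \eqref{basic} gives $|\cM|\le e^{2sL}\le e^{32sL^2/k}$. Otherwise put $\rho_i=2^i\rho_0$, and let $J$ be the largest integer with $\rho_J\le1$. Then $\rho_J>1/2$ and $J\le\log_2(1/\eps)$.

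We construct successively finer partitions of $\cM$, in rounds $0,\dots,J$, such that after round $i$
\begin{equation}\label{width}
|S'\setminus S|\le48\eps s/\rho_i\qquad\text{whenever $S$ and $S'$ lie in the same class.}
\end{equation}

\emph{Round $0$.} Use Lemma~\ref{sample} to choose a $\rho_0$-sample of each $S\in\cM$, and partition $\cM$ according to the sample. Samples have size at most $4\rho_0s$, so there are at most $e^{4\rho_0sL}$ classes. Lemma~\ref{refine} with $S_0=\emptyset$ gives \eqref{width}.

\emph{Round $i\ge1$.} In each existing class fix a member $S_0$. Choose a $\rho_i$-sample of $S\setminus S_0$ for every $S$ in the class, and split the class according to the sample. Lemma~\ref{refine} again gives \eqref{width}. The samples have size at most $2\rho_i\cdot48\eps s/\rho_{i-1}=192\eps s$. So each class splits into at most $e^{192\eps sL}$ parts.

After round $J$, any two members of a class have symmetric difference of size at most $192\eps s$. So each class has at most $e^{192\eps sL}$ members. Altogether
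\[
|\cM|\le\exp\big(sL\,(4\rho_0+192\eps(J+1))\big).
\]
Finally,
\[
4\rho_0+192\eps(J+1)\le64L/k+196\eps+192\eps\log_2(1/\eps)\le64L/k+300\varphi(\eps).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{mols} and~\ref{steiner}}\label{secmain}

Both theorems follow from one statement. Let $P$ be a set of $v$ points, partitioned into at least two \emph{groups} of equal size $g$, and let $k\ge2$. A \emph{group divisible design} is a family of $k$-subsets of $P$, called blocks, such that two distinct points lie in exactly one block if they are in different groups, and in no block otherwise. In such a design every point lies in $r=(v-g)/(k-1)$ blocks, and there are $b=vr/k$ blocks.

\begin{prop}\label{gdd}
Let $\cD$ be the set of group divisible designs with given points, groups and block size. If $\cD\ne\emptyset$, then $\log|\cD|=O(b\log^2(3b))$.
\end{prop}

\begin{proof}
If $r=1$, then the block through any point contains all points of the other groups, and $|\cD|=1$. So assume $r\ge2$, and define $s$ and $L$ by \eqref{sL}.

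We first record some relations between the parameters. A block meets $k$ groups, so $g/v\le1/k$. It follows that $1\le s\le r\le2s$. A point outside a block is joined to at least $k-1$ points of that block by distinct blocks, so $r\ge k-1$ and $s\ge r(k-1)/k\ge k/4$. Counting the blocks that meet a given block shows that $b\ge k+1$. Since $b=sr$, we obtain
\begin{equation}\label{params}
s^2\le b,\qquad k\le4s,\qquad v\le4b,\qquad\log(ek)\le L.
\end{equation}

Choose a member of $\cD$ uniformly at random, and label its blocks by a uniformly random bijection with $[b]$. Let $X_p\subseteq[b]$ be the set of labels of the blocks through $p$. As $X$ determines the design, $\log|\cD|\le H(X)$. Moreover $|X_p|=r$, and Lemma~\ref{entropy} applies with $\lambda=1$ and $\delta=1/k$.

\medskip
\noindent\emph{Bounding $h_m$.} Fix $m$ and take $X',p,\xi$ as in Lemma~\ref{entropy}(ii). The design described by $X'$ is a linear $k$-uniform hypergraph whose edges are labelled by $[b]$. Regard $S=X_p$ as a set of edges of this hypergraph, so that $d_S(q)=|X_p\cap X'_q|$. Put $\eta=v^{-1}\sum_q|d_S(q)-1|$. Since $\sum_qd_S(q)=rk$ and $rk-v=r-g\le2v/k$,
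\[
\eta=\frac{rk-v+2|\{q:d_S(q)=0\}|}{v}\le\frac2k+2\xi.
\]
Hence $\E\eta\le4\Delta_m+6/k$.

The integer $\eta v$ lies in $[0,3v]$, so \eqref{params} gives $H(\eta)\le2L\le8sL^2/k$. Given $X'$ and $\eta$, the number of possibilities for $S$ is at most $\exp(sL(300\varphi(\eta)+64L/k))$. For $\eta\le1$ this is Lemma~\ref{container}, and for $\eta>1$ it follows from $|S|\le2s$. By Jensen's inequality and subadditivity,
\[
\E\varphi(\eta)\le4\varphi(\Delta_m)+6\varphi(1/k)\le8\Delta_m^{3/4}+6L/k.
\]
Since $h_m\le H(\eta)+H(X_p\mid X',\eta)$, we conclude that
\begin{equation}\label{ode}
h_m\le A+B\Delta_m^{3/4},\qquad\text{where }A=2000sL^2/k\text{ and }B=2400sL.
\end{equation}

\medskip
\noindent\emph{Summing over $m$.} The indices $m<v$ with $h_m\le2A$ contribute at most $2Av$ to $\sum_{m<v}h_m$. For all other indices, \eqref{ode} gives $\Delta_m\ge(h_m/2B)^{4/3}$. Note also that $h_m\le h_0\le rL\le B$.

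For $j\ge0$, consider those of the other indices with $2^{-j-1}B<h_m\le2^{-j}B$. At each of them the sequence drops by at least $2^{-4(j+2)/3}$. So there are at most $1+2^{-j-1}B\cdot2^{4(j+2)/3}$ of them. Therefore
\[
\sum_{m<v}h_m\le2Av+\sum_{j\ge0}\left(2^{-j}B+2^{5/3}2^{-2j/3}B^2\right)\le2Av+10B^2.
\]
Both $Av$ and $B^2$ are $O(s^2L^2)$. The proposition follows from Lemma~\ref{entropy}(i) and \eqref{params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mols}]
Take $k+2$ groups, each a copy of $[n]$. Given mutually orthogonal Latin squares $Q_1,\dots,Q_k$, form the $n^2$ blocks $(i,j,Q_1(i,j),\dots,Q_k(i,j))$, with one point in each group. They form a group divisible design, from which the squares can be recovered. Apply Proposition~\ref{gdd} with $b=n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{steiner}]
We may assume that such a system exists. Choose one uniformly, and encode it by the indicator variables $(Y_K)$ of the $k$-subsets $K$ of $[v]$. For a set $W$ of $t-2$ points, the variables with $K\supseteq W$ encode a system $S(2,k-t+2,v-t+2)$ on $[v]\setminus W$. This is a group divisible design with $g=1$. By double counting, its number of blocks $b'$ satisfies $\binom v{t-2}b'=\binom k{t-2}b$, and clearly $3b'\le v^2$. So by Proposition~\ref{gdd} these variables have joint entropy $O(b'\log^2v)$. Each $K$ contains $\binom k{t-2}$ sets $W$, and Shearer's inequality gives
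\[
H\big((Y_K)_K\big)\le\binom k{t-2}^{-1}\binom v{t-2}\cdot O(b'\log^2v)=O(b\log^2v).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{planes}}\label{secplanes}

Let $N=n^2+n+1$ with $n$ large, and consider a projective plane of order $n$. A line is \emph{tangent} to a set of points if it contains exactly one of them. For a set $S$ of $n+1$ points, let $\eps(S)$ be the proportion of lines that are not tangent to $S$. As in \cite{Kahn,BST}, we study the sets that are compatible with a random collection of lines. We need two counts, one with a good constant and one that is effective for small $\eps$.

\begin{lem}\label{coarse}
Uniformly over all planes of order $n$ and all $\eps\in[0,1]$, there are at most $\exp((3\eps+o(1))n\log n)$ sets $S$ of size $n+1$ with $\eps(S)\le\eps$.
\end{lem}

\begin{proof}
Put $\delta=(\log n)^{-1/4}$ and $\gamma=(n+1)/N$. For a set $K$ of points, let $z(K)$ and $\tau(K)$ be the proportions of lines that miss $K$ and that are tangent to $K$. Let $z_p(K)$ and $\tau_p(K)$ be the same proportions among the lines through a point $p$. Let $A(K)$ be the set of points $p$ with $|z_p(K)-z(K)|>\delta$ or $|\tau_p(K)-\tau(K)|>\delta$.

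If $\cL$ is a set of $\beta N$ lines, and $d_{\cL}(p)$ of them pass through $p$, then counting pairs of lines gives
\[
\sum_p\big(d_{\cL}(p)-\beta(n+1)\big)^2=\beta(1-\beta)nN.
\]
Hence $|A(K)|\le n/\delta^2$ for every $K$.

Fix an ordering of the points. Given $S$, start with $K=T=\emptyset$ and repeat the following while $|S\setminus K|>\delta n$.
\begin{quote}
\textbf{Batch step.} If at least $\delta n$ points of $S\setminus K$ lie in $A(K)$, add all these points to $K$.

\noindent\textbf{Single step.} Otherwise, add the first point of $S\setminus(K\cup A(K))$ to both $K$ and $T$.
\end{quote}

We bound the final size of $T$. Let $\Phi(K)=\gamma|K|-\tau(K)$. Adding a new point $p$ to $K$ increases $\Phi$ by $\gamma(1-z_p(K)+\tau_p(K))\ge0$. Also $\Phi(\emptyset)=0$ and $\Phi(S)\le\eps+\delta$.

Consider a single step, and write $\theta=\gamma|K|\le1$ and $\tau=\tau(K)$ for the values just before it. A tangent to $S$ is either tangent to $K$, or misses $K$ and contains a point of $S\setminus K$. We have $z(K)\le1-\tau$, and fewer than $\delta n$ points of $S\setminus K$ lie in $A(K)$. Therefore
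\[
1-\eps\le\tau+\gamma\sum_{p\in S\setminus K}z_p(K)\le\tau+(1-\theta)(1-\tau)+C_1\delta
\]
for an absolute constant $C_1$. Equivalently, $\theta(1-\tau)\le\eps+C_1\delta$.

At most $(2\eps+O(\delta))n$ single steps have $\theta\le2(\eps+C_1\delta)$. In every other single step $\tau\ge1/2$, so $\Phi$ increases by at least $\gamma(2\tau-2\delta)\ge\gamma(1-2\delta)$. There are thus at most $(\eps+O(\delta))n$ of these. In total $|T|\le(3\eps+O(\delta))n$.

The point added in a single step is the first point outside $K\cup A(K)$ of the final set $T$. So $S$ is determined by the final sets $T$ and $S\setminus K$, the sequence of step types, and the subset of $A(K)$ added in each batch step. The two final sets can be chosen in at most $\exp((3\eps+O(\delta))n\log n+O(n))$ ways. There are at most $n+1$ steps and at most $2/\delta$ batch steps, so the remaining data can be chosen in $\exp(O(n/\delta^3))=\exp(o(n\log n))$ ways.
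\end{proof}

\begin{lem}\label{fine}
There is an absolute constant $C_2$ such that the following holds with $Y=C_2n\log n$. Every set $S$ of size $n+1$ that is not a line has $\eps(S)\ge1/(n+1)$. For each $\eps$, at most $N^{-1}\exp(Y\varphi(\eps))$ such sets have $\eps(S)=\eps$.
\end{lem}

\begin{proof}
By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, at least $n+1$ lines contain two or more points of $S$. So $\eps=\eps(S)$ satisfies $\eps\ge(n+1)/N\ge1/(n+1)$. Summing over lines $\ell$, we get
\[
\sum_\ell\big||\ell\cap S|-1\big|\le(n+1)^2-N+2\eps N\le3\eps N.
\]
If $3\eps\le1$, apply Lemma~\ref{container} to the dual plane, whose vertices are the lines and whose edges are the points. If $3\eps>1$, use the bound $\binom N{n+1}$. In both cases the number of sets is at most $\exp(O(\varphi(\eps)n\log n+\log^2n))$. Since $\varphi(\eps)\ge(\log n)/(n+1)$, a large enough $C_2$ absorbs both the term $\log^2n$ and the factor $N^{-1}$.
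\end{proof}

\begin{proof}[Proof of Theorem~\ref{planes}]
Assume that a plane of order $n$ exists. Let $\Pi$ be a uniformly random plane on the given points. Given $\Pi$, let $\ell_1,\ell_2,\dots$ be independent uniform lines of $\Pi$. Let $\cC_m$ be the family of sets $S$ of size $n+1$ with $|S\cap\ell_i|\in\{1,n+1\}$ for all $i\le m$. This family is determined by $\ell_1,\dots,\ell_m$. It consists of the $N$ lines of $\Pi$ and some number $J_m$ of other sets. Put $u_m=\log(N+\E J_m)$. The sequence $(u_m)$ is nonincreasing, and Jensen's inequality gives
\[
H(\ell_{m+1}\mid\ell_1,\dots,\ell_m)\le\E\log|\cC_m|\le u_m.
\]

Given $\Pi$, a set $S$ that is not a line belongs to $\cC_m$ with probability at most $e^{-\eps(S)m}$, and $\eps(S)$ takes at most $N$ values. By Lemma~\ref{fine},
\begin{equation}\label{tail}
\E J_m\le\max_{1/(n+1)\le\eps\le1}\exp\big(Y\varphi(\eps)-\eps m\big)\le\exp\big(Ye^{-m/Y}\big).
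\end{equation}
For $m_1=\lceil Y\log(e(n+1))\rceil$, the first inequality gives $\E J_{m_1}\le1$. Given $\cC_{m_1}$, there are at most $\binom{N+J_{m_1}}{N}\le(N+1)^{J_{m_1}}$ possibilities for $\Pi$. Hence
\[
H(\Pi)\le\sum_{m<m_1}u_m+\log(N+1).
\]

For $m\le3n\log n$, Lemma~\ref{coarse} and the estimate $\binom N{n+1}=\exp((1+o(1))n\log n)$ give
\[
u_m\le\max_{0\le\eps\le1}\big(\min\{1,3\eps\}\,n\log n-\eps m\big)+o(n\log n)=n\log n-\frac m3+o(n\log n).
\]
These terms sum to at most $(3/2+o(1))n^2\log^2n$. Now fix $j>0$. By monotonicity, the terms with $3n\log n<m\le jY$ are each $o(n\log n)$, so they sum to $o(n^2\log^2n)$. By \eqref{tail}, the terms with $jY<m<m_1$ sum to at most $m_1\log(N+1)+2Y^2e^{-j}$. Since $m_1=O(n\log^2n)$ and $j$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{symmetric}}\label{secsym}

When $\lambda>1$ the design is not a linear hypergraph, and we need a substitute for Lemma~\ref{container}. Its proof uses Maurey's method of approximating a vector by a random sparse one (see, for example, \cite{RV}). Put $L=\log(3v)$. The assumptions of the theorem imply $k-\lambda\ge k/2$ and $v\le k^2$.

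\begin{lem}\label{symcontainer}
Fix a symmetric $(v,k,\lambda)$-design with $k\le v/2$, and let $\eps\in[0,1]$. The number of $k$-sets that meet all but at most $\eps v$ blocks in exactly $\lambda$ points is at most $\exp\big(O(L^2(\eps k+\sqrt{\eps v}))\big)$.
\end{lem}

\begin{proof}
For $y\in\mathbb R^v$ and a block $B$, write $y(B)=\sum_{p\in B}y_p$. Expanding the square shows that
\begin{equation}\label{parseval}
\sum_By(B)^2=(k-\lambda)\|y\|_2^2\qquad\text{whenever }\sum_py_p=0.
\end{equation}
In particular, there is at most one set to count when $\eps=0$, so let $\eps>0$. For a set $W$ of points and a set $\cB$ of blocks, applying \eqref{parseval} to $1_W-|W|/v$ and using Cauchy--Schwarz gives
\begin{equation}\label{mixing}
\sum_{B\in\cB}|B\cap W|\le k|W||\cB|/v+\sqrt{k|W||\cB|}.
\end{equation}

Consider a class of the sets being counted in which all symmetric differences have size at most $w$. We call this a class of diameter at most $w$. Put
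\[
\rho=500L\left(\eps+\sqrt{\eps v/(kw)}\right).
\]
We claim that the class splits into at most $e^{2\rho wL}$ classes of diameter at most $w/2$. If $\rho\ge1$, split it into singletons.

Otherwise fix a member $S_0$. For a member $S$, let $W=S\triangle S_0$ and $z=1_S-1_{S_0}$. Form $T\subseteq W$ by keeping each point independently with probability $\rho$, and let $\hat z=\rho^{-1}z1_T$. For each block $B$, the difference $\hat z(B)-z(B)$ is a sum of independent centred variables. They are bounded by $1/\rho$ and have total variance at most $|B\cap W|/\rho$. By Bernstein's inequality, a union bound over blocks and Markov's inequality, we can choose $T$ so that $|T|\le2\rho w$ and
\begin{equation}\label{bernstein}
\big(\hat z(B)-z(B)\big)^2\le8\big(|B\cap W|L/\rho+L^2/\rho^2\big)\qquad\text{for every block }B.
\end{equation}
Split the class according to $T$. Note that $T$ and $S_0$ determine $\hat z$.

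Suppose that $S$ and $S'$ receive the same $T$, and put $z'=1_{S'}-1_{S_0}$. Then $y=1_S-1_{S'}$ equals $(z-\hat z)-(z'-\hat z)$. Also $y(B)=0$ outside a set of at most $2\eps v$ blocks. By \eqref{parseval}, \eqref{bernstein} and \eqref{mixing},
\[
\frac k2|S\triangle S'|\le\frac{32L}{\rho}\left(2\eps kw+\sqrt{2\eps vkw}\right)+\frac{64\eps vL^2}{\rho^2}\le\frac{kw}4.
\]
This proves the claim. Apply it with $w=2k,k,k/2,\dots$ until all classes are singletons. The exponents $2\rho wL=1000L^2(\eps w+\sqrt{\eps vw/k})$ sum to $O(L^2(\eps k+\sqrt{\eps v}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
Assume that such a design exists. Let $X=(X_p)_{p\in[v]}$ list the blocks of a uniformly random design in a uniformly random order. Lemma~\ref{entropy} applies with $\delta=1/v$. Conditioning on $\xi$ and using Lemma~\ref{symcontainer} and Jensen's inequality, we obtain
\[
h_m\le\log(v+1)+O\big(L^2(k\,\E\xi+\sqrt{v\,\E\xi})\big)\le C_3L^2\big(1+k\Delta_m+\sqrt{v\Delta_m}\big)
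\]
for an absolute constant $C_3\ge1$.

The indices $m<v$ with $h_m\le3C_3L^2$ contribute $O(vL^2)$ to $\sum_{m<v}h_m$. For all other indices,
\[
\Delta_m=\Omega\left(\min\left\{\frac{h_m}{kL^2},\frac{h_m^2}{vL^4}\right\}\right).
\]
So the number of these with $x<h_m\le2x$ is $O(kL^2+vL^4/x)$, and they contribute $O(xkL^2+vL^4)$. Since $h_0\le kL$, it suffices to sum over the $O(L)$ powers of two $x\in[1,kL]$. Lemma~\ref{entropy}(i) now gives $H(X)=O(k^2L^3+vL^5)$. As $X$ determines the design, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{conclusion}

The main question left open is whether the number of projective planes of order $n$ is $\exp(o(n^2\log^2n))$. Our arguments allow the first $cn\log n$ lines, for small $c$, almost as much entropy as arbitrary sets of size $n+1$. To go further by exposing random lines, one would have to show that very few partial planes of this size can be completed.

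Theorems~\ref{steiner} and~\ref{symmetric} cover designs in which $\lambda=1$ or $b=v$. It would be good to know whether, for each fixed $\lambda$, the number of $2$-$(v,k,\lambda)$ designs is at most $\exp(b(\log v)^{O(1)})$ uniformly in $k$. This would call for a version of Lemma~\ref{container} for sets of edges that cover almost every vertex exactly $\lambda$ times.

\end{document}
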